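\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm, amssymb, amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}{Question}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On the minimal size of $A+\sqrt2A$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using a compression in characteristic $2$ together with estimates for sums of Young diagrams, we show that every set $A$ of $n\ge1$ real numbers satisfies
$|A+\sqrt2A|\ge(1+\sqrt2)^2(n-2^{1/4}\sqrt n)+4/3$.
After rounding up, this bound is attained for infinitely many $n$. For every $n$ we determine, up to a constant factor, by how much the minimum of $|A+\sqrt2A|$ exceeds the first two terms. This remainder is $O(n^{1/5})$, and the exponent $1/5$ cannot be lowered.
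\end{abstract}

\section{Introduction}

For a real number $\lambda$ and a finite set $A\subset\mathbb R$ put $A+\lambda A=\{a+\lambda b: a,b\in A\}$. The basic problem about this set is to find how small it can be when $|A|$ is given. For rational $\lambda$ the main term was found by Bukh \cite{Bukh}, and Balog and Shakan \cite{BS} showed that the error is bounded. For prime $\lambda$ and large $A\subset\mathbb Z$, Cilleruelo, Hamidoune and Serra \cite{CHS} obtained a bound which is attained exactly.

The first irrational case to be settled was $\lambda=\sqrt2$. Krachun and Petrov \cite[Theorem 1]{KP} proved that
\begin{equation}\label{eq:KP}
|A+\sqrt2A|\ge(1+\sqrt2)^2|A|-C|A|^{1-\eps}
\end{equation}
for some $C,\eps>0$, and conjectured the main term for all algebraic $\lambda$. Their conjecture was confirmed in \cite{CL1} for $\lambda=(p/q)^{1/d}$, in \cite{KP2} for algebraic integers, and by Conlon and Lim \cite{CL2} in general. Recently Yan \cite{Yan1,Yan2} found the optimal exponent in the error term of the Brunn--Minkowski type bound for sums of linear transformations. In particular, \eqref{eq:KP} holds with $\eps=1/2$ and an unspecified $C$.

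Here we find the best constant $C$, the order of the next term, and infinitely many exact values of the minimum. Throughout the paper
\[
u=1+\sqrt2,\qquad H=u^2,\qquad F(n)=H\bigl(n-2^{1/4}\sqrt n\bigr),
\]
and $S(n)$ is the minimum of $|A+\sqrt2A|$ over $n$-element sets $A\subset\mathbb R$.

The example given in \cite{KP} is the box
\[
B_{N,M}=\{a+b\sqrt2:\ a,b\in\mathbb Z,\ 0\le a<N,\ 0\le b<M\}.
\]
It has $NM$ elements, and
\begin{equation}\label{eq:box}
B_{N,M}+\sqrt2B_{N,M}\subset B_{N+2M-2,\,N+M-1}.
\end{equation}
It turns out that a box of the right proportions cannot be beaten even by one element.

\begin{theorem}\label{th:main}
Every finite non-empty set $A\subset\mathbb R$ satisfies
\begin{equation}\label{eq:main}
|A+\sqrt2A|\ge(1+\sqrt2)^2\Bigl(|A|-2^{1/4}\sqrt{|A|}\Bigr)+\frac43 .
\end{equation}
If $M$ is a positive integer and $N$ is the integer nearest to $\sqrt2M$, then
\[
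S(NM)=(N+2M-2)(N+M-1)=\bigl\lceil F(NM)+4/3\bigr\rceil .
\]
\end{theorem}

For instance, $S(6)=20$, $S(12)=48$, $S(24)=108$ and $S(35)=165$. For a general $n$, the remainder $R(n)=S(n)-F(n)$ depends on how close $n$ is to the size of a well-proportioned box. Define
\[
\delta(n)=\min_{NM\ge n}\Bigl(1+(N-\sqrt2M)^2+\sqrt{NM-n}\Bigr),
\]
where $N$ and $M$ range over the positive integers.

\begin{theorem}\label{th:remainder}
There are absolute constants $c_1,c_2>0$ such that $c_1\delta(n)\le R(n)\le c_2\delta(n)$ for all $n\ge1$. In particular,
\[
S(n)=(1+\sqrt2)^2n-2^{1/4}(1+\sqrt2)^2\sqrt n+O(n^{1/5}),
\]
while for every $\eps>0$ the inequality $R(n)\le\eps n^{1/5}$ holds for only $O(\eps^{5/2}x)$ integers $n\le x$. Moreover,
\[
\liminf_{n\to\infty}R(n)=2-\frac1{16H^2}=1.998\ldots
\]
\end{theorem}

From \cite{KP} we take the passage to $\mathbb Z^2$, the splitting of the set by the parity of the abscissa, and the induction on the larger part. Freiman's theorem is not needed. Its place is taken by an algebraic compression which loses nothing in the size of the sumset.

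We construct this compression in Section \ref{sec:reduction}. Section \ref{sec:young} is devoted to an inequality of Grynkiewicz and Serra \cite{GS} and to estimates for the gap in it. Theorems \ref{th:main} and \ref{th:remainder} are proved in Sections \ref{sec:lower} and \ref{sec:remainder}. In Section \ref{sec:other} we show that for larger square roots boxes no longer give the right second term, and we pose a question.

\section{Reduction to closed sets}\label{sec:reduction}

Let $\N=\{0,1,2,\dots\}$. We identify a point $(a,b)\in\N^2$ with the number $a+b\sqrt2$. Multiplication by $\sqrt2$ then becomes the map $\T(a,b)=(2b,a)$.

\begin{definition}
A set $D\subset\N^2$ is \emph{closed} if $(i,j)\in D$ whenever $(a,b)\in D$ and $\binom ai\binom bj$ is odd.
\end{definition}

Together with a point $(a,b)$, a closed set contains $(a,0)$ and $(0,b)$. It also contains $(a-1,b)$ if $a$ is odd.

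The next proof replaces a space of polynomials by its set of lowest exponents. This device is familiar from the theory of Newton--Okounkov bodies \cite{KK}, and a similar closure condition describes Borel-fixed ideals in positive characteristic \cite[Section 15.9]{Eis}. What makes it useful here is that in characteristic $2$ it can be made to commute with $\T$.

\begin{lemma}\label{lm:reduction}
Let $A\subset\mathbb R$ be a finite set with $|A|\ge2$. Then there is a closed set $D\subset\N^2$, containing a point with odd abscissa, such that $|D|=|A|$ and $|D+\T D|\le|A+\sqrt2A|$.
\end{lemma}

\begin{proof}
As in \cite[Lemma 2.1]{KP}, apply to $A$ a $\mathbb Q(\sqrt2)$-linear functional on its span which is injective on $A$. This does not increase $|A+\sqrt2A|$. After a dilation and a translation we may thus assume that $A\subset\N^2$.

Put $e_{a,b}=(1+x)^a(1+y)^b\in\mathbb F_2[x,y]$. These polynomials are linearly independent. For a finite set $B\subset\N^2$ let $V_B$ be the span of the $e_{a,b}$ with $(a,b)\in B$. For a non-zero polynomial $f$, let $v(f)=(i,j)$, where $x^iy^j$ is the unique monomial of $f$ with the least value of $i+j\sqrt2$. Then $v(fg)=v(f)+v(g)$. By Gaussian elimination, $v$ takes exactly $|B|$ values on $V_B\setminus\{0\}$. Hence the set $D=v(V_A\setminus\{0\})$ has $|A|$ elements.

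Let $\sigma f(x,y)=f(y,x^2)$. Since $1+x^2=(1+x)^2$, we have $\sigma e_{a,b}=e_{2b,a}$, and so $\sigma V_A=V_{\T A}$. Also $\sigma(x^iy^j)=x^{2j}y^i$, and $\T$ multiplies $i+j\sqrt2$ by $\sqrt2$. Therefore $v(\sigma f)=\T v(f)$. For non-zero $f,g\in V_A$, the product $f\cdot\sigma g$ lies in $V_{A+\T A}$ and satisfies $v(f\cdot\sigma g)=v(f)+\T v(g)$. It follows that $|D+\T D|\le|A+\T A|$.

To see that $D$ is closed, let $\partial_{ij}f$ be the coefficient of $\xi^i\eta^j$ in $f(x+\xi,y+\eta)$. The operator $f\mapsto e_{i,j}\,\partial_{ij}f$ multiplies $e_{a,b}$ by the scalar $\binom ai\binom bj$, so it preserves $V_A$. If $v(f)=(a,b)$ and $\binom ai\binom bj$ is odd, then $v(e_{i,j}\,\partial_{ij}f)=(a-i,b-j)$. By the symmetry of binomial coefficients, $D$ is closed.

If all abscissae in $D$ are even, replace $D$ by $\T^{-1}D$. This changes neither $|D|$ nor $|D+\T D|$, and the new set is closed because $\binom{2a}{2i}\equiv\binom ai\pmod2$. The largest element of $D$, which is always at least $1$, gets divided by $\sqrt2$. So an odd abscissa appears after finitely many replacements.
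\end{proof}

\section{Sums of Young diagrams}\label{sec:young}

By a \emph{diagram} with columns $x_1\ge\dots\ge x_w\ge1$ we mean the set $\{(a,b)\in\N^2: a<w,\ b<x_{a+1}\}$. For a finite non-empty $X\subset\mathbb Z^2$, let $X^*$ be the diagram whose columns are the sizes of the non-empty vertical sections of $X$. We have the standard inequality
\begin{equation}\label{eq:compress}
|X+Y|\ge|X^*+Y^*|.
\end{equation}
Indeed, $X^*$ is obtained by replacing first all vertical and then all horizontal sections by initial segments of $\N$ of the same size. Neither step increases the sumset, since $|I+J|\ge|I|+|J|-1$ for finite non-empty $I,J\subset\mathbb Z$.

In the rest of this section $X$ and $Y$ are diagrams with columns $x_1,\dots,x_w$ and $y_1,\dots,y_{w'}$. Then $X+Y$ is the diagram with columns
\[
z_l=\max_{i+j-1=l}(x_i+y_j-1),\qquad 1\le l\le w+w'-1.
\]
Put
\[
\Gamma(X,Y)=|X+Y|-(w+w'-1)\Bigl(\frac{|X|}w+\frac{|Y|}{w'}-1\Bigr).
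\]
Part (a) of the next lemma is due to Grynkiewicz and Serra \cite{GS}. We give a proof which also yields part (c).

\begin{lemma}\label{lm:paths}
\begin{enumerate}
\item[(a)] $\Gamma(X,Y)\ge0$.
\item[(b)] For every $1\le i\le w$,
\[
|X+Y|\ge|X|+|Y|-1+(i-1)(y_1-1)+(w'-1)(x_i-1).
\]
\item[(c)] If $w,w'\ge3$, then
\[
\Gamma(X,Y)\ge\frac{(w-1)(w'-1)}{2(w+w')^2}\sum_{i=2}^{w-1}|x_{i-1}-2x_i+x_{i+1}|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{path} is a sequence of pairs $(i,j)$ leading from $(1,1)$ to $(w,w')$, in which each step increases either $i$ (a horizontal step) or $j$ (a vertical step) by $1$. Give the vertex $(i,j)$ the weight $x_i+y_j-1$. The weight of the $l$-th vertex of a path is at most $z_l$, and we call the difference the \emph{loss} at this vertex. For every path, the total weight and the total loss add up to $|X+Y|$.

The path through $(i,1)$ and $(i,w')$ has total weight
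\[
|X|+|Y|-1+(i-1)(y_1-1)+(w'-1)(x_i-1)+(w-i)(y_{w'}-1),
\]
which proves (b).

Now choose a path uniformly at random. The numbers of vertical steps made at $i=1,\dots,w$ form a uniformly random $w$-tuple of non-negative integers with sum $w'-1$. By symmetry, each $i$ occurs on average in $(w+w'-1)/w$ vertices. Likewise each $j$ occurs on average in $(w+w'-1)/w'$ vertices. So the expected total loss equals $\Gamma(X,Y)$, and (a) follows.

Suppose that the path turns at its $l$-th vertex, going from $(i,j)$ to $(i+1,j+1)$ in two steps. Interchanging these two steps is an involution on the set of paths which turn at the $l$-th vertex. It changes the loss at this vertex by $\pm\bigl((x_i-x_{i+1})-(y_j-y_{j+1})\bigr)$. Both losses are non-negative, so
\[
\Gamma(X,Y)\ge\frac12\,\mathbb E\sum_{\text{turns}}\bigl|(x_i-x_{i+1})-(y_j-y_{j+1})\bigr|.
\]
If $1<i<w$ and the path makes exactly one vertical step at $i$, then both ends of this step are turns. By the triangle inequality they together contribute at least $|x_{i-1}-2x_i+x_{i+1}|$. This event has probability
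\[
\binom{w+w'-4}{w-2}\Big/\binom{w+w'-2}{w-1}=\frac{(w-1)(w'-1)}{(w+w'-2)(w+w'-3)}.
\]
Different $i$ give different vertices, and we obtain (c).
\end{proof}

The second lemma is meant for diagrams which are close to rectangles. Let $k(X)=wx_1-|X|$ be the number of points by which $X$ falls short of its bounding rectangle. This number is invariant under transposition, and the definition of $\Gamma$ can be rewritten as
\begin{equation}\label{eq:k}
k(X+Y)=(w+w'-1)\Bigl(\frac{k(X)}w+\frac{k(Y)}{w'}\Bigr)-\Gamma(X,Y).
\end{equation}

\begin{lemma}\label{lm:corner}
If $\tau=w'/w<2$, then
\[
k(X+Y)\le(1+\tau)k(X)+(1+\tau^{-1})k(Y)-\tfrac12(y_1-y_{w'}).
\]
\end{lemma}

\begin{proof}
Put $\xi_i=x_1-x_{w+1-i}$ and $\eta_j=y_1-y_{w'+1-j}$. These sequences are non-increasing, end with $0$, and have sums $k(X)$ and $k(Y)$. Moreover, $k(X+Y)=\sum_l\min_{i+j-1=l}(\xi_i+\eta_j)$, which is at most the sum of $\xi_i+\eta_j$ over the vertices of any path. Suppose that a path has $p_i$ vertices with first coordinate at most $i$, and $q_j$ vertices with second coordinate at most $j$. Summation by parts gives
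\begin{equation}\label{eq:abel}
k(X+Y)\le\sum_{i<w}p_i(\xi_i-\xi_{i+1})+\sum_{j<w'}q_j(\eta_j-\eta_{j+1}).
\end{equation}

Let $\varphi$ be uniformly distributed on $[-1/2,1/2]$. Take the path which, for $1\le j<w'$, steps from $j$ to $j+1$ when its first coordinate is $\lfloor j/\tau+\varphi\rfloor+1$. This number lies in $[1,w]$ because $1/\tau>1/2$. For $i<w$ and $j<w'$ we have
\[
p_i\le i+|\{j\ge1: j/\tau+\varphi<i\}|\le i+\tau(i-\varphi),
\qquad q_j=j+\lfloor j/\tau+\varphi\rfloor .
\]
Hence $\mathbb Ep_i\le(1+\tau)i$ and $\mathbb Eq_j=(1+\tau^{-1})j-1/2$. The lemma follows by taking expectations in \eqref{eq:abel}, since $\eta_1=y_1-y_{w'}$.
\end{proof}

\section{The sharp lower bound}\label{sec:lower}

We write $s=2^{1/4}\sqrt n$, so that $F(n)=Hn-Hs$ and $Hn=3n+2s^2$. For positive real $N,M$ put
\[
G_n(N,M)=(N+2M-2)\Bigl(\frac nN+\frac nM-1\Bigr).
\]
When $NM=n$, this is the product $(N+2M-2)(N+M-1)$ coming from \eqref{eq:box}.

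\begin{lemma}\label{lm:G}
Let $\omega=\sqrt{NM/n}$ and $z=(N-\sqrt2M)/\omega$. Then
\begin{equation}\label{eq:G}
G_n(N,M)=Hn+2+z^2-\frac u2\Bigl(\omega+\frac{\sqrt2}\omega\Bigr)\sqrt{4s^2+z^2}-\frac z{2u}\Bigl(\frac{\sqrt2}\omega-\omega\Bigr).
\end{equation}
In particular,
\begin{align}
G_n(N,M)&\le F(n)+2+z^2-\frac z{2H}&&\text{if }\omega=1,\label{eq:Gup}\\
G_n(N,M)&\ge F(n)+2+\Bigl(1-\frac H{8s}\Bigr)z^2-\frac{|z|}{2H}&&\text{if }1\le\omega\le\sqrt2.\label{eq:Glow}
\end{align}
\end{lemma}

\begin{proof}
With $U=N/\omega$ and $V=\sqrt2M/\omega$, expanding the product gives
\[
G_n(N,M)=3n+2+U^2+V^2-(\omega+2/\omega)U-\sqrt2(\omega+1/\omega)V.
\]
Here $UV=s^2$ and $U-V=z$, so $U+V=\sqrt{4s^2+z^2}$, and \eqref{eq:G} follows. For the two inequalities use $2s\le\sqrt{4s^2+z^2}\le2s+z^2/(4s)$, the identity
\begin{equation}\label{eq:omega}
\omega+\frac{\sqrt2}\omega=u-\frac{(\omega-1)(\sqrt2-\omega)}\omega,
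\end{equation}
and the fact that $\sqrt2/\omega-\omega$ decreases from $1/u$ to $0$ on $[1,\sqrt2]$.
\end{proof}

The following notation is used in this section and the next. Let $n\ge2$. By Lemma \ref{lm:reduction} there is a closed set $D$, containing a point with odd abscissa, such that $|D|=n$ and $|D+\T D|=S(n)$. Let $N$ and $M$ be the numbers of distinct abscissae and ordinates in $D$. Then $N\ge2$ and $NM\ge n$.

Let $D_0$ and $D_1$ consist of the points of $D$ with even and odd abscissa. Suppose that $D_\nu$ has $n_\nu$ points and $N_\nu$ distinct abscissae. As $D$ is closed, $n_0\ge n_1\ge1$. Put
\[
a=\sqrt{n_0},\qquad b=\sqrt{n_1},\qquad g=a-b,\qquad \Delta=\frac{aN_1-bN_0}{\sqrt{N_0N_1}},
\]
\[
P=(M-1)(n/M-1),\qquad X_\nu=D_\nu^*,\qquad Y=(\T D)^*.
\]
The diagram $X_\nu$ has $N_\nu$ columns, and $Y$ has $M$ columns. Since $D$ contains its projections to both axes, the first column of $X_0$ has height $M$ and the first column of $Y$ has height $N$.

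\begin{lemma}\label{lm:three}
We have
\begin{align}
S(n)&\ge3n-2+\max\{(N-1)(N-2),\,(M-1)^2\},\label{eq:first}\\
S(n)&\ge S(n_0)+(b+\sqrt P)^2,\label{eq:second}\\
S(n)&\ge G_n(N,M)+\frac{M-1}N(\Delta^2-g^2)+\Gamma(X_0,Y).\label{eq:third}
\end{align}
\end{lemma}

\begin{proof}
All abscissae in $\T D$ are even, so $S(n)=|D_0+\T D|+|D_1+\T D|$. By \eqref{eq:compress}, $|D_\nu+\T D|\ge|X_\nu+Y|$. To get \eqref{eq:first}, apply Lemma \ref{lm:paths}(b) to both sums, either with $i=N_\nu$ or with $i=1$.

Next, $|D_0+\T D|\ge|D_0+\T D_0|\ge S(n_0)$. Lemma \ref{lm:paths}(a) and the Cauchy--Schwarz inequality give
\[
|X_1+Y|\ge\bigl(N_1+(M-1)\bigr)\bigl(n_1/N_1+(n/M-1)\bigr)\ge(b+\sqrt P)^2.
\]
This proves \eqref{eq:second}. Finally,
\[
\sum_{\nu=0}^1(N_\nu+M-1)\Bigl(\frac{n_\nu}{N_\nu}+\frac nM-1\Bigr)
=G_n(N,M)+(M-1)\Bigl(\frac{n_0}{N_0}+\frac{n_1}{N_1}-\frac{2n}N\Bigr)
\]
and
\begin{equation}\label{eq:Delta}
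N\Bigl(\frac{n_0}{N_0}+\frac{n_1}{N_1}\Bigr)-2n=(N_1-N_0)\Bigl(\frac{n_0}{N_0}-\frac{n_1}{N_1}\Bigr)=\Delta^2-g^2.
\end{equation}
Since $\Gamma(X_1,Y)\ge0$, we obtain \eqref{eq:third}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We prove that $S(n)\ge F(n)+4/3$ by induction. For $n=1,2,3$ the right-hand side is less than $1,4,7$ respectively, so the bound $S(n)\ge3n-2$ suffices. Let $n\ge4$ and suppose that $S(n)<F(n)+4/3$. By \eqref{eq:first}, both $(N-1)(N-2)$ and $(M-1)^2$ are less than
\[
2s^2-Hs+10/3<(\sqrt2s-2)^2-1/4.
\]
Hence
\begin{equation}\label{eq:L}
N,M<L:=\sqrt2s-1/2 .
\end{equation}

\emph{Case 1: $g\le0.96$.} By \eqref{eq:third} we have $S(n)\ge\Psi(M)$, where $\Psi(y)=G_n(N,y)-g^2(y-1)/N$. We claim that $\Psi$ is non-decreasing for $y\ge2n/N$. In this range
\[
\Psi'(y)=\frac{2n-g^2}N-2-\frac{(N-2)n}{y^2}\ge\frac{2n-1-2N}N-\frac{(N-2)N^2}{4n}.
\]
This is positive for $N=2$. For $N\ge3$ we use $2\sqrt2\,n\ge(N+1/2)^2$, which follows from \eqref{eq:L}, to get
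\[
4n(2n-1-2N)\ge N(N+1)(N^2-2N-2/3)\ge N^3(N-2).
\]
The claim follows. Thus $S(n)\ge\Psi(M')$, where $M'=\min(M,2n/N)$.

Define $\omega$ and $z$ as in Lemma \ref{lm:G} for the pair $(N,M')$. Then $1\le\omega\le\sqrt2$, and since $N\ge2$,
\[
\frac{M'-1}N=\frac1{\sqrt2}-\frac{\omega z/\sqrt2+1}N\le\frac1{\sqrt2}+\frac{|z|-1}N\le\frac1{\sqrt2}+\frac{z^2}8 .
\]
As $H/(8s)<3/8$ for $n\ge4$, inequality \eqref{eq:Glow} yields
\[
S(n)-F(n)\ge2-\frac{0.96^2}{\sqrt2}+\frac{z^2}2-\frac{|z|}{2H}\ge2-\frac{0.96^2}{\sqrt2}-\frac1{8H^2}>1.34,
\]
a contradiction.

\emph{Case 2: $g>0.96$.} By \eqref{eq:L}, both $M$ and $n/M\le N$ are less than $L=2^{3/4}\sqrt n-1/2$. Therefore
\[
M+\frac nM\le L+\frac nL=(2^{3/4}+2^{-3/4})\sqrt n-\frac12+\frac{2^{-3/4}\sqrt n}{2L}\le2.28\sqrt n-0.29,
\]
where we used $n\ge4$. So $P\ge n-2.28\sqrt n+1.29\ge(\sqrt n-1.15)^2$. By \eqref{eq:second} and the induction hypothesis, $S(n)\ge F(n)+4/3+\Theta(a,b)$, where
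\[
\Theta(a,b)=(b+\ell-1.15)^2+c(\ell-a)-Hb^2,\qquad \ell=\sqrt{a^2+b^2},
\]
and $c=2^{1/4}H=6.9312\ldots$ It is enough to show that $\Theta(a,b)>0$.

In the region $b\ge1$, $a\ge b+0.96$ we have $\ell>2$ and $a/\ell\ge1/\sqrt2$. Hence
\[
\frac{\partial\Theta}{\partial a}=2(b+\ell-1.15)\frac a\ell-c\Bigl(1-\frac a\ell\Bigr)\ge1.85\sqrt2-c\Bigl(1-\frac1{\sqrt2}\Bigr)>0,
\]
and we may take $a=b+0.96$. Write
\[
\Theta=a^2+b^2+(b-1.15)^2+(2b+c-2.3)\ell-ca-Hb^2
\]
and use $\ell\ge(a+b)/\sqrt2$. The terms with $b^2$ cancel, and we are left with $\Theta\ge0.59b-1.27$. This is positive for $b^2=n_1\ge5$. For $b^2=1,2,3,4$, direct evaluation shows that $\Theta(b+0.96,b)$ exceeds $0.04$, $0.20$, $0.35$, $0.48$ respectively. This contradiction completes the proof of \eqref{eq:main}.

Now let $N,M$ be any positive integers with $|N-\sqrt2M|\le1/2$, and let $n=NM$. By \eqref{eq:main}, \eqref{eq:box} and \eqref{eq:Gup},
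\[
F(n)+\frac43\le S(n)\le(N+2M-2)(N+M-1)\le F(n)+\frac94+\frac1{4H}<F(n)+\frac73 .
\]
Both integers in this chain are therefore equal to $\lceil F(n)+4/3\rceil$.
\end{proof}

\section{The order of the remainder}\label{sec:remainder}

All implied constants in this section are absolute. We begin with the size of $\delta(n)$.

\begin{lemma}\label{lm:delta}
We have $\delta(n)=O(n^{1/5})$. For every $\eps>0$, the number of $n\le x$ with $\delta(n)\le\eps n^{1/5}$ is $O(\eps^{5/2}x)$.
\end{lemma}

\begin{proof}
The lattice of points $(p,t)=(N+\sqrt2M,N-\sqrt2M)$, where $N,M\in\mathbb Z$, is invariant under $(p,t)\mapsto(Hp,t/H)$. A suitable power of this map turns any axis-parallel rectangle into one with a bounded ratio of sides. So there is a constant $C$ such that every axis-parallel rectangle of area $C$ contains a lattice point.

Put $h=n^{1/10}$ and $p_0=(4\sqrt2n+h^2)^{1/2}$. Choose a lattice point with $p_0\le p\le p_0+C/h$ and $0\le t\le h$. Then $N,M>0$ and $t^2\le n^{1/5}$. The identity $4\sqrt2NM=p^2-t^2$ gives $0\le NM-n=O(n^{2/5})$, which proves the first claim.

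For the second claim we may assume that $\eps\le1$ and $y:=\eps x^{1/5}\ge1$. If $n\le x$ and $\delta(n)\le y$, then $n=NM-k$ with $|N-\sqrt2M|\le\sqrt y$ and $0\le k\le y^2$. There are $O(\sqrt x)$ choices for $M$, then $O(\sqrt y)$ choices for $N$ and $O(y^2)$ choices for $k$. The product is $O(\eps^{5/2}x)$.
\end{proof}

The upper bound on $R(n)$ comes from a box with one corner cut off.

\begin{lemma}\label{lm:upper}
We have $R(n)=O(\delta(n))$.
\end{lemma}

\begin{proof}
We may assume that $n$ is large. Take $N,M$ attaining $\delta(n)$, and put $k=NM-n$ and $t=N-\sqrt2M$. By Lemma \ref{lm:delta}, $k=O(n^{2/5})$ and $N,M\asymp\sqrt n$.

The number of elements of $\N+\N\sqrt2$ less than $y\ge0$ is $y^2/(2\sqrt2)+O(y+1)$. Let $y$ be the $(k+1)$-st smallest element, so that $y=O(\sqrt k+1)$. Exactly $k$ elements are less than $y$, and $Hk+O(\sqrt k+1)$ elements are less than $uy$. All of them lie in both boxes appearing in \eqref{eq:box}, because $y=o(\sqrt n)$.

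The set $A=B_{N,M}\cap[y,\infty)$ thus has $n$ elements, and $A+\sqrt2A\subset[uy,\infty)$. By \eqref{eq:box} and \eqref{eq:Gup},
\[
S(n)\le F(n+k)-Hk+O(1+t^2+\sqrt k)\le F(n)+O(\delta(n)).\qedhere
\]
\end{proof}

For the opposite bound we return to the set $D$ and the notation of Section \ref{sec:lower}. Put $r=R(n)$. We already know that $4/3\le r=O(n^{1/5})$.

\begin{lemma}\label{lm:dichotomy}
For large $n$ we have $N,M\asymp s$ and
\[
N-\sqrt2M=O(\sqrt r),\qquad N_0-N_1=O(\sqrt r),
\]
\[
n_0-n_1=O(s),\qquad\Gamma(X_0,Y)=O(r).
\]
Moreover, either $NM=n+O(rs)$ or $NM=2n+O(rs)$.
\end{lemma}

\begin{proof}
For large $n$ we have $S(n)\le Hn$, so \eqref{eq:first} gives $N,M\le\sqrt2s+O(1)$. As $NM\ge n$, we get $N,M\asymp s$ and $\sqrt P=\sqrt n-O(1)$.

We next show that $g=O(1)$. Since $\sqrt n\ge(a+b)/\sqrt2$, we have $b+\sqrt P\ge ub+g/\sqrt2-O(1)$. This is at least $ub+g/2$ if $g$ exceeds a suitable constant. Also $S(n_0)\ge F(n_0)\ge F(n)-Hb^2$. For such $g$, inequality \eqref{eq:second} would give $r\ge ubg+g^2/4\ge ga/4$. This is impossible for large $n$, because $a\ge\sqrt{n/2}$. Thus $g=O(1)$, and $n_0-n_1=g(a+b)=O(s)$.

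Let $\omega,z$ be as in Lemma \ref{lm:G}, so that $1\le\omega=O(1)$. By \eqref{eq:G} and \eqref{eq:omega},
\[
G_n(N,M)-F(n)\ge(1-O(1/s))z^2-O(|z|)+\frac{us}\omega(\omega-1)(\sqrt2-\omega).
\]
The numbers $N/\omega$ and $\sqrt2M/\omega$ have product $s^2$ and difference $z$, so $N/\omega\ge s-|z|$. Together with $N\le\sqrt2s+O(1)$, this gives $s(\omega-\sqrt2)\le O(1+|z|)$. We may therefore replace $\sqrt2-\omega$ by $|\sqrt2-\omega|$ in the last display at the cost of $O(1+|z|)$. Now \eqref{eq:third} shows that
\[
z^2+\Delta^2+\Gamma(X_0,Y)+s(\omega-1)|\sqrt2-\omega|=O(r).
\]
All four terms are non-negative. The first bounds $N-\sqrt2M$. The second bounds $N_0-N_1$, since $\Delta\sqrt{N_0N_1}=a(N_1-N_0)+gN_0$. The last shows that $\omega$ is within $O(r/s)$ of $1$ or of $\sqrt2$.
\end{proof}

The two alternatives correspond to $X_0$ being close to a rectangle or to a triangle. The triangle would have slope close to $-\sqrt2$, and this is too far from an integer.

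\begin{lemma}\label{lm:rectangle}
For large $n$ we have $NM-n=O(r^2)$.
\end{lemma}

\begin{proof}
Write $X=X_0$, and let $x_1,\dots,x_{N_0}$ be its columns. By Lemma \ref{lm:dichotomy}, both $\tau_1=M/N_0$ and $\tau_2=N/M$ are equal to $\sqrt2+O(\sqrt r/s)$.

Suppose first that $NM=2n+O(rs)$. Since $\Gamma(X,Y)=O(r)$ and $n_0=n/2+O(s)$,
\[
|X+Y|-|X|-|Y|=n\Bigl(\frac1{\tau_1}+\frac{\tau_1}2\Bigr)+O(s)=\sqrt2n+O(s).
\]
By Lemma \ref{lm:paths}(b) there is $K=\sqrt2n+O(s)$ such that $x_i\le f(i):=(K-Ni)/M$ for all $1\le i\le N_0$. The function $f$ is positive and decreasing on $[0,N_0]$, so
\[
\sum_{i=1}^{N_0}f(i)\le\frac{K^2}{2NM}=\frac n2+O(rs).
\]
As $\sum x_i=n_0\ge n/2$, we obtain
\begin{equation}\label{eq:triangle}
\sum_{i=1}^{N_0}|f(i)-x_i|=O(rs).
\end{equation}
On the other hand, by Lemma \ref{lm:paths}(c) only $O(r)$ of the integers $x_{i-1}-2x_i+x_{i+1}$ are non-zero. So $\{1,\dots,N_0\}$ splits into $O(r)$ intervals, on each of which the $x_i$ form an arithmetic progression with integer difference. The slope $-\tau_2$ of $f$ is at distance at least $0.4$ from every integer. Hence an interval with $j$ elements contributes at least $0.4\lfloor j^2/4\rfloor\ge(j^2-1)/10$ to \eqref{eq:triangle}. By the Cauchy--Schwarz inequality, $N_0^2/r=O(rs)$, that is, $s=O(r^2)$. For large $n$ this contradicts $r=O(n^{1/5})$.

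Therefore $k:=NM-n=O(rs)$. We have $k(Y)=k$ and
\[
k(X)=N_0M-n_0=\frac{k+M(N_0-N_1)-(n_0-n_1)}2=\frac k2+O(s\sqrt r).
\]
Put $E(\tau)=(1+\tau)k(X)+(1+\tau^{-1})k$. For $\tau\in\{\tau_1,\tau_2\}$,
\[
E(\tau)-E(\sqrt2)=(\tau-\sqrt2)\Bigl(k(X)-\frac k{\sqrt2\,\tau}\Bigr)=O(\sqrt r/s)\cdot O(s\sqrt r)=O(r).
\]
By \eqref{eq:k},
\[
k(X+Y)=E(\tau_1)-\frac{k(X)}{N_0}-\frac kM-\Gamma(X,Y)=E(\tau_1)+O(r),
\]
and so also $k(X+Y)=E(\tau_2)+O(r)$.

Lemma \ref{lm:corner} now shows that the first and the last column of $Y$ differ in height by $O(r)$. The transposes of $X$ and $Y$ have $M$ and $N$ columns, so the same lemma applies to them with $\tau=\tau_2$. It shows that the first and the last row of $Y$ differ in length by $O(r)$. Thus the $k$ points of the bounding rectangle which are missing from $Y$ occupy $O(r)$ rows and $O(r)$ columns, and $k=O(r^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:remainder}]
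By Lemmas \ref{lm:dichotomy} and \ref{lm:rectangle}, for large $n$
\[
\delta(n)\le1+(N-\sqrt2M)^2+\sqrt{NM-n}=O(R(n)).
\]
The remaining values of $n$ are covered by $R(n)\ge4/3$. Together with Lemmas \ref{lm:delta} and \ref{lm:upper}, this proves everything except the value of the lower limit.

Let $n\to\infty$ along a sequence on which $r$ is bounded. Then $z$, $N_0-N_1$ and $NM-n$ are bounded. Since $0\le N_\nu M-n_\nu\le NM-n$, we have $n_\nu/N_\nu=M-O(1/s)$ for $\nu=0,1$. By \eqref{eq:Delta}, $\Delta^2-g^2\to0$. Also $\omega=1+O(1/n)$, so \eqref{eq:third} and \eqref{eq:G} give
\[
r\ge2+z^2-\frac z{2H}-o(1)\ge2-\frac1{16H^2}-o(1).
\]
Conversely, as $\sqrt2$ is irrational, there are arbitrarily large positive integers $N,M$ with $N-\sqrt2M$ arbitrarily close to $1/(4H)$. For $n=NM$, the matching upper bound follows from \eqref{eq:box} and \eqref{eq:Gup}.
\end{proof}

\section{Other square roots}\label{sec:other}

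The optimality of boxes does not carry over to $\sqrt q$ with $q\ge3$. The following example is modelled on the extremal sets of \cite{CHS}.

\begin{proposition}\label{pr:other}
Let $q\ge2$ be a non-square integer and let $h\in\{1,\dots,q\}$. There are arbitrarily large sets $A\subset\mathbb R$ with
\[
|A+\sqrt qA|\le(1+\sqrt q)^2|A|-c_{q,h}\sqrt{|A|}+O_q(1),
\]
where $c_{q,h}=q^{-1/4}(1+\sqrt q)\sqrt h\,(q+\sqrt q+1-h)$.
\end{proposition}

\begin{proof}
Let $\theta=\sqrt q$, let $M$ be large, and let $N=\lceil\theta M\rceil$. Put $B=\{a+b\theta:0\le a<N,\ 0\le b<M\}$ and $A=\{0,\dots,h-1\}+\theta B$. Then $|A|=hNM$ and $A+\theta A=\{0,\dots,h-1\}+\theta(B+A)$. The set $B+A$ lies in a box with sides $N+qM-q+h-1$ and $N+M-1$. Hence
\begin{align*}
|A+\theta A|&\le h(N+qM-q+h-1)(N+M-1)\\
&=(1+\theta)^2|A|-h(1+\theta)(q+\theta+1-h)M+O_q(1).
\end{align*}
Substituting $M=\sqrt{|A|/(h\theta)}+O(1)$ finishes the proof.
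\end{proof}

Boxes correspond to $h=1$, and $c_{q,2}>c_{q,1}$ exactly when $q\ge3$. For $q=2$ both constants equal $2^{1/4}(1+\sqrt2)^2$, which is optimal by Theorem \ref{th:main}. We have not proved a matching lower bound for any other $q$.

\begin{question}
Let $q$ be an odd prime. Is the minimum of $|A+\sqrt qA|$ over $n$-element sets $A\subset\mathbb R$ equal to $(1+\sqrt q)^2n-\bigl(\max_hc_{q,h}+o(1)\bigr)\sqrt n$?
\end{question}

\end{document}
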